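\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal rates of homogenization for periodic and random\\ traffic lights on a general junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scalar conservation laws with strongly concave fluxes on a junction with any number of incoming and outgoing roads. The junction condition is a maximal and complete germ which oscillates in time at scale $\ep$. Traffic lights are the main example.

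We show that the problem homogenizes as soon as the oscillations are stationary and ergodic, and we find the optimal rate of convergence in $L^1$. It is $\ep^{1/2}$ in the periodic case and $\ep^{1/3}$ when successive cycles are independent. The estimates hold for all initial data, with constants depending only on the number of roads and on the fluxes. Both exponents are attained by traffic lights on three roads.

The proofs rest on an exact reduction of the junction to a finite system of queues, which also provides a cell problem for the effective germ.
\end{abstract}

\tableofcontents

\section{Introduction}

After a foreword, we fix the notation, describe the junction conditions and the two models, and state the results. A discussion of earlier work and a plan of the paper close the section.

\subsection{Foreword}

Cardaliaguet, Forcadel and Monneau \cite{CFM} considered periodic, piecewise constant traffic lights on a 1:2 or 2:1 junction. They proved that, when the period $\ep$ tends to zero, the densities converge in $L^1_{loc}$ to the solution of a problem with a time independent germ, which they computed. Their proof uses compactness and gives no rate. It also depends on a description of the germ which is specific to three roads, and they left open the case of four roads or more.

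We extend their theorem in three directions. The junction has any number of roads and any $L^1$-contractive junction condition, in the sense of a maximal and complete germ depending measurably on time. The oscillations may be random. Finally, we obtain the optimal rate of convergence, both for periodic and for independent cycles. The rates are new already in the setting of \cite{CFM}.

Let us outline the method. By the Lax--Hopf formula, the state of a road is seen from the junction through a given input and one unknown number: the queue of vehicles on an incoming road, or of vacancies on an outgoing one. The queues solve a differential system which is a contraction for the $\ell^1$ norm. We determine its long time behavior by induction on the number of unsaturated roads. This replaces the explicit correctors of \cite{CFM}.

An estimate on the queues does not directly give the sharp estimate on the densities. We therefore restart the oscillating queues from the homogenized ones each time they have drifted apart by an amount $e$. If this happens $M$ times before time $1$, the $L^1$ error is at most of order $Me+\sqrt e$. Since $M$ is of order $e^{-1/2}$ for $e=\ep$ in the periodic case, and for $e=\ep^{2/3}$ in the independent case, the two exponents follow.

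\subsection{Standing notation and assumptions}

The roads are indexed by a set $J=J_{in}\cup J_{out}$ with $N$ elements. We put $\mathcal R^j=(-\infty,0)$ for $j\in J_{in}$ and $\mathcal R^j=(0,\infty)$ for $j\in J_{out}$, and $\mathcal R$ is the disjoint union of these half-lines. The assumption on the fluxes is that of \cite{CFM}, and it holds throughout: for some $\delta>0$,
\be\label{hypflux}
f^j\in C^2([a^j,c^j]),\qquad (f^j)''\le-\delta,\qquad f^j(a^j)=f^j(c^j)=0 .
\ee
Let $b^j$ be the maximum point of $f^j$, $m_j=f^j(b^j)$ and $L=\max_j\|(f^j)'\|_\infty$. We set
$$Q=\prod_j[a^j,c^j],\qquad K=\prod_j[0,m_j].$$
The demand of an incoming road and the supply of an outgoing road are
$$d^j(p)=f^j(\min(p,b^j))\quad (j\in J_{in}),\qquad d^j(p)=f^j(\max(p,b^j))\quad (j\in J_{out}).$$
A state $p$ of road $j$ is \emph{emitting} if $d^j(p)=m_j$, and \emph{absorbing} if $d^j(p)=f^j(p)$. Thus the emitting states are the congested ones on an incoming road and the fluid ones on an outgoing road. The state $b^j$ is of both types. For $P=(p_j)\in Q$ we write $f(P)=(f^j(p_j))$ and $d(P)=(d^j(p_j))$.

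On $\R^J$, $|\cdot|$ is the $\ell^1$ norm, inequalities are understood coordinatewise, and $S(z)=\{j: z_j>0\}$. For $\lambda\in K$ and $F\subset J$, the vector $\lambda^F$ is obtained from $\lambda$ by replacing $\lambda_j$ with $m_j$ for $j\in F$. An \emph{initial datum} is a measurable $\bar\rho=(\bar\rho^j)$ with $\bar\rho^j\in[a^j,c^j]$. Unless otherwise stated, the positive constants $C,c$ depend only on $N$ and on the fluxes.

\subsection{Germs and junction rules}

Let $q^j(p,\bar p)={\rm sign}(p-\bar p)(f^j(p)-f^j(\bar p))$, and for $P,\bar P\in Q$ let
$$D(P,\bar P)=\sum_{j\in J_{in}}q^j(p_j,\bar p_j)-\sum_{j\in J_{out}}q^j(p_j,\bar p_j).$$

\begin{Definition}{\bf (Germs \cite{AKR11,MFR22})}\\
A set $\mathcal G\subset Q$ is a germ if $\sum_{J_{in}}f^j(p_j)=\sum_{J_{out}}f^j(p_j)$ on $\mathcal G$ and $D\ge0$ on $\mathcal G\times\mathcal G$. It is maximal if it contains every $P\in Q$ such that $D(P,\cdot)\ge0$ on $\mathcal G$. It is complete if, for every $d\in K$, it contains a point $P$ such that, for each $j$, either $p_j$ is absorbing and $f^j(p_j)=d_j$, or $p_j$ is emitting and $f^j(p_j)<d_j$.
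\end{Definition}

Completeness is the solvability of the Riemann problem: the points $P$ just described are the possible traces of a self-similar solution issued from a constant state $\bar P$ with $d(\bar P)=d$. It will be convenient to describe a germ by the fluxes that it assigns to given demands and supplies.

\begin{Definition}{\bf (Junction rules)}\\
A rule is a map $\Gamma:K\to K$ such that, for all $d,\bar d\in K$:
\begin{itemize}
\item[(R1)] $\Gamma(d)\le d$ and $\sum_{J_{in}}\Gamma_j(d)=\sum_{J_{out}}\Gamma_j(d)$;
\item[(R2)] $|(d-\Gamma(d))-(\bar d-\Gamma(\bar d))|\le|d-\bar d|$;
\item[(R3)] $\Gamma(\bar d)=\Gamma(d)$ if $\bar d\ge\Gamma(d)$ and $\bar d_j=d_j$ for every $j$ such that $\Gamma_j(d)=d_j$.
\end{itemize}
\end{Definition}

\begin{Lemma}{\bf (Rules and germs)}\label{lem.germ}\\
The map $\Gamma\mapsto\mathcal G_\Gamma:=\{P\in Q: f(P)=\Gamma(d(P))\}$ is a bijection from the set of rules onto the set of maximal and complete germs.
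\end{Lemma}

Traffic lights are an example. Give the green light to some disjoint pairs $(i,k)\in J_{in}\times J_{out}$, with limiters $A_{ik}\ge0$, and set
\be\label{lights}
\Gamma_i(d)=\Gamma_k(d)=\min(A_{ik},d_i,d_k)\ \text{ for these pairs},\qquad \Gamma_j(d)=0\ \text{ for the other roads}.
\ee
Properties (R1) and (R3) are clear. Property (R2) holds because $d\mapsto d-\Gamma(d)$ is continuous and piecewise affine, with matrices whose columns have $\ell^1$ norm $1$. On three roads, the germs $\mathcal G_\Gamma$ are the mesoscopic germs of \cite{CFM}.

\subsection{The mesoscopic and macroscopic problems}

A \emph{signal} is a map $\Gamma:\R\times K\to K$, measurable in $t$, such that each $\Gamma(t,\cdot)$ is a rule. The mesoscopic problem is
\be\label{meso}
\left\{\begin{array}{ll}
\partial_t\rho^{\ep,j}+\partial_x(f^j(\rho^{\ep,j}))=0&\text{in }(0,\infty)\times\mathcal R^j,\quad j\in J,\\
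\rho^\ep(t,0)\in\mathcal G_{\Gamma(t/\ep,\cdot)}&\text{for a.e. }t>0,\\
\rho^\ep(0,\cdot)=\bar\rho .
\end{array}\right.
\ee
Each $\rho^{\ep,j}$ is a Kruzhkov entropy solution with values in $[a^j,c^j]$. The vector $\rho^\ep(t,0)\in Q$ consists of the strong traces at $x=0$, which exist by \cite{Ps07,V01}. The macroscopic problem associated with a rule $\bar\Gamma$ is
\be\label{macro}
\left\{\begin{array}{ll}
\partial_t\rho^{j}+\partial_x(f^j(\rho^{j}))=0&\text{in }(0,\infty)\times\mathcal R^j,\quad j\in J,\\
\rho(t,0)\in\mathcal G_{\bar\Gamma}&\text{for a.e. }t>0,\\
\rho(0,\cdot)=\bar\rho .
\end{array}\right.
\ee

\begin{Lemma}{\bf (Existence and uniqueness)}\label{lem.exist}\\
For every signal, every $\ep>0$ and every initial datum, \eqref{meso} has a unique solution. In particular, the same holds for \eqref{macro}.
\end{Lemma}

The signal may be random. We use one of the following assumptions.
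\begin{itemize}
\item[(E)] The law of the signal is invariant under $t\mapsto t+1$, and every measurable set of signals which is invariant under all time translations has probability $0$ or $1$.
\item[(P)] The signal is deterministic and $1$-periodic.
\item[(I)] The restrictions of the signal to the intervals $[k,k+1)$, $k\in\mathbb Z$, are independent and identically distributed.
\end{itemize}
Assumption (E) covers stationary ergodic signals in discrete or continuous time. It follows from (P) and from (I).

\subsection{Main results}

\begin{Theorem}{\bf (Homogenization on a general junction)}\label{thm.hom}\\
Assume (E). There is a deterministic rule $\bar\Gamma$, hence a maximal and complete germ $\mathcal G_{\bar\Gamma}$, such that almost surely, for every $T>0$, the solutions of \eqref{meso} and \eqref{macro} satisfy
$$\lim_{\ep\to0}\ \sup_{\bar\rho}\ \sup_{t\le T}\|\rho^\ep(t)-\rho(t)\|_{L^1(\mathcal R)}=0 .$$
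For $\lambda\in K$ we have $\bar\Gamma(\lambda)=\lambda-\lim_{t\to\infty}z(t)/t$ almost surely, where $z\ge0$ solves the cell problem
$$z'(t)=\lambda-\Gamma\bigl(t,\lambda^{S(z(t))}\bigr),\qquad z(0)=0 .$$
\end{Theorem}

\begin{Theorem}{\bf (Rates of convergence)}\label{thm.rate}\\
There is a constant $C$, depending only on $N$ and on the fluxes, such that for all $\ep,T>0$ and every initial datum
\begin{align*}
\sup_{t\le T}\|\rho^\ep(t)-\rho(t)\|_{L^1(\mathcal R)}&\le C\,\ep^{1/2}\,T^{1/2}&&\text{under (P)},\\
\E\sup_{t\le T}\|\rho^\ep(t)-\rho(t)\|_{L^1(\mathcal R)}&\le C\,\ep^{1/3}\,T^{2/3}&&\text{under (I)}.
\end{align*}
\end{Theorem}

No bound on the variation of the datum or of the signal is required. Neither estimate can be improved, even for regular data and in the setting of \cite{CFM}.

\begin{Theorem}{\bf (Optimality)}\label{thm.opt}\\
Consider a 1:2 or 2:1 junction with arbitrary fluxes satisfying \eqref{hypflux}.
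\begin{itemize}
\item[(i)] There are piecewise constant periodic traffic lights \eqref{lights}, and initial data $\bar\rho_\ep$ which are Lipschitz on each road uniformly in $\ep$, such that for small $\ep$
$$\|\rho^\ep(1)-\rho(1)\|_{L^1(\mathcal R)}\ge c\,\ep^{1/2}.$$
Moreover, for every positive function $\omega(\ep)=o(\ep^{1/2})$, there is a single initial datum, Lipschitz on each road, such that
$$\limsup_{\ep\to0}\ \omega(\ep)^{-1}\sup_{t\le1}\|\rho^\ep(t)-\rho(t)\|_{L^1(\mathcal R)}=\infty .$$
\item[(ii)] There are traffic lights satisfying (I), and an initial datum which is constant on each road, such that $\E\|\rho^\ep(1)-\rho(1)\|_{L^1(\mathcal R)}\ge c\,\ep^{1/3}$ for small $\ep$.
\end{itemize}
\end{Theorem}

The lights in (i) give each exit two green intervals per cycle. We do not determine whether the convergence is faster when each exit has only one.

\subsection{Review of the literature}

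The closest work is \cite{CFM}. For the lights treated there, $\mathcal G_{\bar\Gamma}$ is the explicit germ of that paper, since both germs consist of the constant stationary solutions of the same limit problem. Traffic lights on a 1:1 junction were homogenized in \cite{GIM15} at the level of Hamilton--Jacobi equations. In \cite{HGPFY}, on-and-off signals are compared with a continuum model through error bounds on cumulative counts. Fast lights are used in \cite{GM} to derive a Riemann solver, and \cite{Ca25} derives a 2:1 germ from a follow-the-leader model. We know of no earlier $L^1$ rate for \eqref{meso}, and of no homogenization result for \eqref{meso} with random lights.

Germs were introduced in \cite{AKR11} and extended to networks in \cite{MFR22}. Their description by a flux at the junction is studied by Monneau \cite{Mo}, and (R3) is the invariance principle of \cite{LK05}. We claim no novelty for Lemma \ref{lem.germ}. The reduction of a road to cumulative counts and queues goes back to Newell \cite{Ne93}. It underlies the link transmission model \cite{HPS,Ji} and the analysis of junctions with buffers in \cite{BN15}.

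Saturating some queues and following fluid trajectories are standard ideas in queueing theory \cite{BF95,Dai95}. Interpolation between a weak error and a one-sided Lipschitz bound is in the spirit of \cite{NT92}. The exponent $1/3$ in Theorem \ref{thm.opt}(ii) comes from the classical scaling of a Brownian motion with parabolic drift \cite{Gr89}.

\subsection{Organization of the paper}

Section \ref{sec.queues} reduces the junction to a system of queues. The effective rule is built in Section \ref{sec.cell}. Theorems \ref{thm.hom} and \ref{thm.rate} are proved in Section \ref{sec.hom}, and Theorem \ref{thm.opt} in Section \ref{sec.opt}. The appendix deals with the Lax--Hopf formula on a half-line.

\section{Germs and queues}\label{sec.queues}

In this section we prove Lemma \ref{lem.germ}, solve the system of queues, and use it to represent the solution of \eqref{meso}.

\subsection{Proof of Lemma \ref{lem.germ}}

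Say that $P$ is \emph{compatible} with $d\in K$ if, for each $j$, either $p_j$ is absorbing and $f^j(p_j)=d_j$, or $p_j$ is emitting and $f^j(p_j)\le d_j$. Every $P$ is compatible with $d(P)$.

Let $\gamma=f(P)$ and $\bar\gamma=f(\bar P)$. The contribution of road $j$ to $-D(P,\bar P)$ is $|\gamma_j-\bar\gamma_j|$ if both states are emitting, $-|\gamma_j-\bar\gamma_j|$ if both are absorbing, and $\bar\gamma_j-\gamma_j$ if $p_j$ is emitting and $\bar p_j$ absorbing. Checking these cases road by road, we find that if $P$ and $\bar P$ are compatible with $d$ and $\bar d$, then
\be\label{minty}
|(d-f(P))-(\bar d-f(\bar P))|\le|d-\bar d|-D(P,\bar P),
\ee
with equality when $d=d(P)$ and $\bar d=d(\bar P)$.

Let $\Gamma$ be a rule. By (R1), (R2) and the equality case, $\mathcal G_\Gamma$ is a germ. Given $d$, define $P$ by $f(P)=\Gamma(d)$, with $p_j$ absorbing if $\Gamma_j(d)=d_j$ and emitting otherwise. By (R3), $\Gamma(d(P))=\Gamma(d)$. Hence $P\in\mathcal G_\Gamma$, and the germ is complete. Suppose that $D(\bar P,\cdot)\ge0$ on $\mathcal G_\Gamma$, and take the point $P$ associated with $d=d(\bar P)$. Then \eqref{minty} gives $f(\bar P)=f(P)=\Gamma(d(\bar P))$. So the germ is maximal.

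Conversely, let $\mathcal G$ be a maximal and complete germ. By \eqref{minty}, all the points of $\mathcal G$ which are compatible with $d$ have the same flux. Call it $\Gamma(d)$. Then (R1) is clear and (R2) follows from \eqref{minty}. A point compatible with $d$ is also compatible with any $\bar d$ as in (R3), so (R3) holds. Finally $\mathcal G\subset\mathcal G_\Gamma$, with equality by maximality. The two constructions are inverse to each other. \qed

\subsection{The system of queues}

Given a signal $\Gamma$ and a measurable \emph{input} $\lambda(\cdot)$ with values in $K$, we look for a Lipschitz map $z$ with values in $\R_+^J$ such that
\be\label{queue}
z'(t)=\lambda(t)-\Gamma\bigl(t,\lambda(t)^{S(z(t))}\bigr)\qquad\text{a.e.}
\ee
Thus a road offers its full capacity $m_j$ to the junction when its queue is not empty, and its input $\lambda_j$ otherwise. Note that $|z'|\le|m|$.

\begin{Lemma}{\bf (Contraction)}\label{lem.contr}\\
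If $z$ and $\tilde z$ solve \eqref{queue} for $(\Gamma,\lambda)$ and $(\tilde\Gamma,\tilde\lambda)$, then a.e.
$$\frac{d}{dt}|z-\tilde z|\le|\lambda-\tilde\lambda|+\sup_{d\in K}|\Gamma(t,d)-\tilde\Gamma(t,d)| .$$
\end{Lemma}

\begin{proof}
Let $d=\lambda^{S(z)}$ and $\gamma=\Gamma(t,d)$, and define $\tilde d,\tilde\gamma$ likewise. Almost everywhere on $\{z_j=0\}$ we have $z_j'=0$, that is, $\gamma_j=d_j=\lambda_j$. We claim that a.e.
$$\frac d{dt}|z_j-\tilde z_j|\le|\lambda_j-\tilde\lambda_j|+|(d_j-\gamma_j)-(\tilde d_j-\tilde\gamma_j)|-|d_j-\tilde d_j| .$$
If both queues are positive, then $d_j=\tilde d_j$ and this is the triangle inequality. If both vanish, both sides are zero. If $z_j>0=\tilde z_j$, the left side is $\lambda_j-\gamma_j$ and the right side is $|\lambda_j-\tilde\lambda_j|+\tilde\lambda_j-\gamma_j$. The last case is symmetric. We sum over $j$ and apply (R2) to $\Gamma(t,\cdot)$ at the points $d,\tilde d$.
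\end{proof}

The next lemma shows that, for constant data, a solution changes its velocity a bounded number of times. In Section \ref{sec.cell} we apply it to a rule which is only partly constructed, so we state it accordingly. It uses the following consequence of (R3):
\be\label{raise}
\Gamma(d^F)=\Gamma(d)\qquad\text{if }\Gamma_j(d)<d_j\text{ for all }j\in F .
\ee

\begin{Lemma}{\bf (Constant data)}\label{lem.fluid}\\
Let $\lambda\in K$, and let $\mathcal F$ be a family of subsets of $J$ which is stable under taking supersets. Let $\Gamma$ be defined at the points $\lambda^F$, $F\in\mathcal F$, and satisfy there $0\le\Gamma(d)\le d$, (R2) and \eqref{raise}. Set $v^F=\lambda-\Gamma(\lambda^F)$.

Starting from $\zeta(0)\in\R_+^J$ at $t_0=0$, proceed as follows. If $F_k:=S(\zeta(t_k))\notin\mathcal F$, stop. Otherwise, move with velocity $v^{F_k}$ up to the first time $t_{k+1}\le\infty$ at which a coordinate in $F_k$ vanishes. Then there are at most $\kappa:=(N+1)2^N$ moves, and $\zeta$ solves \eqref{queue}.
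\end{Lemma}

\begin{proof}
Write $v^k=v^{F_k}$. Since $v^k_j\ge0$ for $j\notin F_k$, the trajectory stays in $\R^J_+$. On $(t_k,t_{k+1})$ its support is $S_k=F_k\cup\{j:v^k_j>0\}$. By \eqref{raise}, $v^k=v^{S_k}$, so $\zeta$ solves \eqref{queue}. Note that $v^k$ vanishes outside $S_k$.

Consider two consecutive moves and let $H=S_k\setminus S_{k+1}$. On $H$ we have $v^k_j<0=v^{k+1}_j$, and on $S_{k+1}\setminus S_k$ we have $v_j^k=0<v_j^{k+1}$. Apply (R2) to $\lambda^{S_k}$ and $\lambda^{S_{k+1}}$, moving the right side to the left. Road $j$ contributes $v^k_j$ if $j\in H$, and $|v_j^{k+1}-v_j^k|$ otherwise. Hence
$$\sum_{j\notin H}|v_j^{k+1}-v_j^k|\le\sum_{j\in H}|v_j^k| .$$
It follows that $|v^{k+1}|\le|v^k|$. If equality holds, then $|v_j^{k+1}|=|v_j^k|+|v_j^{k+1}-v_j^k|$ for all $j\notin H$. In that case $v^k_j>0$ implies $v_j^{k+1}>0$.

Now take a run of consecutive moves with the same value of $|v^k|$. A coordinate cannot reach zero twice during this run. Indeed, in between it would have a positive velocity, and it would keep a positive velocity until the end of the run. So the run has at most $N+1$ moves. Since $|v^k|$ is nonincreasing and takes at most $2^N$ values, the lemma follows.
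\end{proof}

\begin{Lemma}{\bf (Solvability)}\label{lem.solv}\\
For every signal, input and initial condition in $\R_+^J$, \eqref{queue} has a unique solution.
\end{Lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem.contr}. If $t\mapsto(\lambda(t),\Gamma(t,\cdot))$ is a step function, existence follows from Lemma \ref{lem.fluid}, with $\mathcal F$ the family of all subsets of $J$.

Rules are $2$-Lipschitz. So in general $t\mapsto\Gamma(t,\cdot)$ is a bounded measurable map into the separable space $C(K;\R^J)$, and we can approximate $(\lambda,\Gamma)$ in $L^1_{loc}$ by step inputs and step signals. By Lemma \ref{lem.contr}, the corresponding solutions converge locally uniformly to a Lipschitz map $z\ge0$.

Let $t$ be a Lebesgue point of $(\lambda,\Gamma)$ at which $z$ is differentiable. Let $\zeta$ be the trajectory of Lemma \ref{lem.fluid} issued from $z(t)$, for the constant data $\lambda(t)$ and $\Gamma(t,\cdot)$. Passing to the limit in Lemma \ref{lem.contr} gives $|z(t+h)-\zeta(h)|=o(h)$ as $h\to0^+$. Hence $z'(t)=\zeta'(0^+)$, which is \eqref{queue}.
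\end{proof}

\subsection{From the queues to the densities}

The reversion $\rho(t,x)\mapsto-\rho(t,-x)$, $f(p)\mapsto f(-p)$ exchanges incoming and outgoing roads. It preserves the flux through $x=0$ and the type, emitting or absorbing, of a state. It is therefore enough to describe an outgoing road, and we drop the index $j$. Set
$$\xi(t,x)=\max_{p\in[a,c]}\{tf(p)-px\},\qquad \bar w(y)=-\int_0^y\bar\rho,$$
$$w^0(t,x)=\min_{y\ge0}\{\bar w(y)+\xi(t,x-y)\},\qquad \Lambda(t)=w^0(t,0).$$
The number $\Lambda(t)$ is the largest amount of traffic that can cross $x=0$ before time $t$. A Lipschitz function $Y$ is \emph{admissible} if $Y(0)=0$, $0\le Y'\le m$ and $Y\le\Lambda$. For such a function we put
\be\label{laxhopf}
w^Y(t,x)=\min\Bigl\{w^0(t,x),\ \min_{0\le s\le t}\{Y(s)+\xi(t-s,x)\}\Bigr\},\qquad \rho^Y=-\partial_xw^Y .
\ee

\begin{Lemma}{\bf (A road with prescribed cumulative flux)}\label{lem.road}
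\begin{itemize}
\item[(i)] We have $\Lambda(0)=0$ and $0\le\Lambda'\le m$. For every $t>0$, the total variation of $\Lambda'$ on $[t,2t]$ is at most $C$.
\item[(ii)] $\rho^Y$ is an entropy solution with initial datum $\bar\rho$. Its trace $p(t)$ at $x=0$ satisfies $f(p)=Y'$ a.e. It is emitting a.e. on $\{Y<\Lambda\}$ and absorbing a.e. on $\{Y=\Lambda\}$.
\item[(iii)] If $Y,\hat Y$ are admissible and $|Y-\hat Y|\le e$ on $[0,t]$, then $\|\rho^Y(t)-\rho^{\hat Y}(t)\|_{L^1}\le C\sqrt{et}$.
\end{itemize}
\end{Lemma}

The proof is in the appendix. We return to the junction, where $\Lambda=(\Lambda_j)$ and $Y=(Y_j)$ are now vectors. We call $\lambda=\Lambda'$ the \emph{input of} $\bar\rho$. By (ii), the vector $P(t)$ of the traces of $\rho^Y$ satisfies
\be\label{traces}
f(P(t))=Y'(t),\qquad d(P(t))=\lambda(t)^{S(\Lambda(t)-Y(t))}\qquad\text{a.e.}
\ee

\begin{proof}[Proof of Lemma \ref{lem.exist}]
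Let $z^\ep$ solve \eqref{queue} with signal $\Gamma(\cdot/\ep,\cdot)$, input $\lambda=\Lambda'$ and $z^\ep(0)=0$. Then $Y^\ep=\Lambda-z^\ep$ is admissible. By \eqref{traces}, $\rho^\ep=\rho^{Y^\ep}$ solves \eqref{meso}.

Let $\hat\rho$ be any family of entropy solutions on the roads with the same initial datum, and let $\hat P$ be its trace. It coincides with $\rho^\ep$ for $|x|\ge Lt$. Kruzhkov's inequality on each half-line, together with the strong traces, gives
$$\|\rho^\ep(t)-\hat\rho(t)\|_{L^1}\le-\int_0^tD(\rho^\ep(s,0),\hat P(s))\,ds$$
(see \cite{AKR11,MFR22}). By the equality case in \eqref{minty} and by (R2), we deduce
\be\label{kato}
\|\rho^\ep(t)-\hat\rho(t)\|_{L^1(\mathcal R)}\le\int_0^t\bigl|f(\hat P(s))-\Gamma(s/\ep,d(\hat P(s)))\bigr|\,ds .
\ee
In particular, the solution is unique.
\end{proof}

\section{Construction of the effective rule}\label{sec.cell}

In this section we assume (E), and all inputs are constant. We write $Z^\lambda_{s,t}(x)$ for the value at time $t$ of the solution of \eqref{queue} with input $\lambda$ which starts from $x$ at time $s$.

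A family of nonnegative random variables $X(I)$, indexed by the compact intervals $I$, is called \emph{small} if $X([0,T])=o(T)$ almost surely and if, in addition,
$$X(I)\le C\quad\text{under (P)},\qquad (\E X(I)^4)^{1/4}\le C|I|^{1/2}\quad\text{under (I)}.$$
We say that $\lambda\in K$ is \emph{regular} if there is a deterministic vector $\bar\Gamma(\lambda)$ such that
$$E_\lambda(I):=\sup_{s,t\in I,\ s\le t}\bigl|Z^\lambda_{s,t}(0)-(t-s)(\lambda-\bar\Gamma(\lambda))\bigr|$$
is small. The vector $\bar\Gamma(\lambda)$ is then unique.

\begin{Theorem}{\bf (The cell problem)}\label{thm.cell}\\
Every $\lambda\in K$ is regular, with constants independent of $\lambda$, and $\bar\Gamma$ is a rule. Let $\bar Z$ denote the flow of \eqref{queue} for this rule. For all $x\in\R^J_+$ and all $s\le t$ in $I$,
\be\label{flowest}
|Z^\lambda_{s,t}(x)-\bar Z^\lambda_{s,t}(x)|\le\mathcal E_\lambda(I):=C_1\max_{F\subset J}E_{\lambda^F}(I),\qquad C_1=\kappa(2N+1).
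\ee
\end{Theorem}

\subsection{Saturation of nonempty queues}

We start from a simple observation. Suppose that $y,z\ge0$ on an interval, that $y_j>0$ for $j\in F$, and that
\be\label{freeze}
y(t)=z(t)+x-(t-s)(\lambda^F-\lambda),\qquad x\in\R^J\text{ vanishing outside }F .
\ee
Then $\lambda^{S(y)}=(\lambda^F)^{S(z)}$. So $y$ solves \eqref{queue} with input $\lambda$ if and only if $z$ solves it with input $\lambda^F$.

\begin{Lemma}{\bf (Properties at regular points)}\label{lem.reg}
\begin{itemize}
\item[(i)] On the set of regular points, $\bar\Gamma$ is nonnegative and satisfies (R1) and (R2). It satisfies \eqref{raise} whenever $d$ and $d^F$ are regular.
\item[(ii)] Let $\lambda^F$ be regular and $v=\lambda-\bar\Gamma(\lambda^F)$. Let $x\ge0$ with $S(x)\subset F$, and let $s\le t$ in $I$ be such that $x+(t-s)v\ge0$. Then
$$|Z^\lambda_{s,t}(x)-x-(t-s)v|\le(2N+1)E_{\lambda^F}(I).$$
\item[(iii)] Let $\mathcal F$ be stable under taking supersets, with $\lambda^F$ regular for all $F\in\mathcal F$. Let $\zeta$ be a trajectory of Lemma \ref{lem.fluid} for $\bar\Gamma$. If $s\le t$ belong to $I$ and $\zeta(t-s)$ is defined, then
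$$|Z^\lambda_{s,t}(\zeta(0))-\zeta(t-s)|\le C_1\max_{F\in\mathcal F}E_{\lambda^F}(I).$$
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The vector $\bar\Gamma(\lambda)$ is the time average of the fluxes along $Z^\lambda_{0,t}(0)\ge0$. This gives nonnegativity and (R1). Property (R2) follows from Lemma \ref{lem.contr}.

Suppose that $\bar\Gamma_j(d)<d_j$ on $F$. Then $y(t)=Z^d_{0,t}(0)$ has positive coordinates on $F$ for all $t$ larger than some $s$. By \eqref{freeze}, $y(t)+(t-s)(d^F-d)$ is a solution with input $d^F$ for $t\ge s$. By contraction it stays at a bounded distance from $Z^{d^F}_{0,t}(0)$. Dividing by $t$ gives \eqref{raise}.

(ii) Let $E=E_{\lambda^F}(I)$ and $E'>E$. For $r\in[s,t]$ set
$$y(r)=Z^{\lambda^F}_{s,r}(0)+x+E'{\bf 1}_F-(r-s)(\lambda^F-\lambda).$$
Then $|y(r)-x-(r-s)v-E'{\bf 1}_F|\le E$. Since $x+(r-s)v\ge0$, we have $y_j>0$ for $j\in F$. By \eqref{freeze}, $y(t)=Z^\lambda_{s,t}(x+E'{\bf 1}_F)$. By contraction, this point is within $NE'$ of $Z^\lambda_{s,t}(x)$. It remains to let $E'\to E$.

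(iii) By (i), Lemma \ref{lem.fluid} applies. Use (ii) on each of the at most $\kappa$ moves. By contraction, the errors add up.
\end{proof}

\subsection{Proof of Theorem \ref{thm.cell}}

We prove regularity by induction on the cardinality of $U=\{j:\lambda_j<m_j\}$. There are $N+1$ stages, so the constants remain uniform. Let
$$\mathcal F=\{F\subset J:F\cap U\ne\emptyset\},\qquad v^F=\lambda-\bar\Gamma(\lambda^F),\qquad E^*(I)=\max_{F\in\mathcal F}E_{\lambda^F}(I).$$
By the induction hypothesis, $\lambda^F$ is regular for $F\in\mathcal F$ and $E^*$ is small. If $U=\emptyset$, then $\mathcal F$ is empty, we take $E^*=0$, and the proof starts at Step 3.

For $x\in\R^J$ we write $|x|_U=\sum_{j\in U}|x_j|$. The coordinates outside $U$ have no influence on $\lambda^{S(z)}$. Hence adding nonnegative constants to these coordinates turns a solution into a solution.

\step{Step 1: the case where $v^F\ge0$ for some $F\in\mathcal F$.}
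By Lemma \ref{lem.reg}(ii) with $x=0$, $\lambda$ is regular, with $\bar\Gamma(\lambda)=\bar\Gamma(\lambda^F)$ and $E_\lambda\le(2N+1)E^*$. From now on we assume that each $v^F$, $F\in\mathcal F$, has a negative coordinate.

\step{Step 2: the queues in $U$ remain small.}
Let $\alpha(s,t)=|Z^\lambda_{s,t}(0)|_U$, and let $\mathcal A(I)$ be its supremum over $s\le t$ in $I$. We claim that
\be\label{smallU}
\mathcal A(I)\le2C_1E^*(I).
\ee

Let $\zeta$ be a trajectory of Lemma \ref{lem.fluid} for $\bar\Gamma$ and $\mathcal F$, issued from a point $x$ with $|x|_U>0$. Every move has a finite duration, since its velocity has a negative coordinate. So $\zeta$ stops at a finite time $\tau$, and $|\zeta(\tau)|_U=0$.

For $0<\beta\le1$, the map $t\mapsto\beta\zeta(t/\beta)$ is a solution on $[0,\beta\tau]$. We add constants to its coordinates outside $U$, so that they agree with those of $x$ at time $0$. The proof of Lemma \ref{lem.contr} uses (R2) only at points visited by the two solutions, so it applies here. At time $\beta\tau$ it gives $|\zeta(\beta\tau)|_U\le(1-\beta)|x|_U$. In particular,
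\be\label{decr}
|\zeta(t)|_U\le|x|_U\qquad\text{for }0\le t\le\tau .
\ee

Suppose now that $z(t)=Z^\lambda_{s,t}(0)$ satisfies $|z(t_1)|_U=R>2C_1E^*(I)$ for some $s\le t_1$ in $I$. Let $t_0$ be the last time before $t_1$ at which $|z|_U=R/2$, and let $\zeta$ start from $z(t_0)$. By Lemma \ref{lem.reg}(iii),
$$|z(t)-\zeta(t-t_0)|<R/2\qquad\text{for }t_0\le t\le\min(t_1,t_0+\tau).$$
Since $|z|_U\ge R/2$ on $[t_0,t_1]$, this forces $t_0+\tau>t_1$. Then \eqref{decr} gives $|z(t_1)|_U<R$, a contradiction. This proves \eqref{smallU}, so $\mathcal A$ is small.

\step{Step 3: the other queues have a mean velocity.}
Let $y(s,t)$ be the vector $Z^\lambda_{s,t}(0)$ with its coordinates in $U$ set to zero. For $r\le s\le t$ we have $Z^\lambda_{s,t}(y(r,s))=y(r,s)+Z^\lambda_{s,t}(0)$. By contraction,
\be\label{almostadd}
\bigl|Z^\lambda_{r,t}(0)-y(r,s)-Z^\lambda_{s,t}(0)\bigr|\le\alpha(r,s).
\ee
Therefore $\alpha+y_j$ is subadditive for each $j\notin U$. It is also nonnegative, bounded by $|m|(t-s)$, and stationary under integer shifts. By Kingman's subadditive ergodic theorem \cite{Ki68}, $(\alpha+y_j)(0,n)/n$ converges almost surely.

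Since $\alpha(0,t)=o(t)$ and $y(0,\cdot)$ is Lipschitz, $y(0,t)/t$ has an almost sure limit $v$. By contraction, the existence and the value of this limit are unchanged when the signal is translated in time. So $v$ is deterministic by (E). We set $\bar\Gamma(\lambda)=\lambda-v$. By \eqref{almostadd} with $r=0$,
\be\label{Ebound}
E_\lambda([0,n])\le2\max_{0\le k\le n}|y(0,k)-kv|+2\mathcal A([0,n])+C ,
\ee
where $k,n$ are integers. Hence $E_\lambda([0,T])=o(T)$ almost surely.

\step{Step 4: quantitative estimates.}
Let $\mu(n)=\E\,y(0,n)$. Then $\mu(n)/n\to v$, and \eqref{almostadd} gives $|\mu(2n)-2\mu(n)|\le\E\,\alpha(0,n)$. Summing along the sequence $2^ln$ and using \eqref{smallU}, we get
$$|\mu(n)-nv|\le C\quad\text{under (P)},\qquad|\mu(n)-nv|\le C\sqrt n\quad\text{under (I)}.$$
Under (P) we have $y(0,n)=\mu(n)$, so \eqref{Ebound} gives $E_\lambda([0,n])\le C$.

Under (I), let $M_k$ be the conditional expectation of $y(0,n)$ given the signal on $[0,k)$. By Lemma \ref{lem.contr}, changing the signal on one unit interval changes $y(0,n)$ by at most $|m|$. By independence, the increments of the martingale $(M_k)$ are bounded by $|m|$. Burkholder's inequality \cite{Bu73} then gives
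$$\E\max_{k\le n}|M_k-\mu(n)|^4\le Cn^2 .$$
On the other hand, $y(k,n)$ is independent of the signal on $[0,k)$. So \eqref{almostadd} implies
$$|M_k-y(0,k)-\mu(n-k)|\le\alpha(0,k).$$
Combining the last three displays, we bound $\max_{k\le n}|y(0,k)-kv|$ by $C\sqrt n$ in $L^4$. By \eqref{Ebound}, the same bound holds for $E_\lambda([0,n])$.

In both cases, the estimate on a general interval follows from the invariance under integer shifts and from the trivial bound $E_\lambda(I)\le2|m||I|$. Thus $\lambda$ is regular, and the induction is complete.

\step{Step 5: conclusion.}
By Lemma \ref{lem.reg}(i), $\bar\Gamma$ satisfies (R1), (R2) and \eqref{raise} on $K$. Let $d,\bar d$ be as in (R3), and let $F=\{j:\bar\Gamma_j(d)<d_j\}$. Then $\bar d^F=d^F$, so $\bar\Gamma(\bar d^F)=\bar\Gamma(d)\le\bar d$. Lemma \ref{lem.reg}(ii), with $\lambda=\bar d$ and $x=0$, gives $\bar\Gamma(\bar d)=\bar\Gamma(d)$. So $\bar\Gamma$ is a rule. Finally, \eqref{flowest} is Lemma \ref{lem.reg}(iii) for the family of all subsets of $J$. \qed

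\section{Proof of the homogenization}\label{sec.hom}

Fix an initial datum, with input $\lambda=\Lambda'$. Let $z$ solve \eqref{queue} for the rule $\bar\Gamma$ and this input, with $z(0)=0$. The solution of \eqref{macro} is $\rho=\rho^Y$, where $Y=\Lambda-z$. We first prove a deterministic estimate, and then choose the times at which the queues are restarted.

\subsection{Restarting the queues}

\begin{Proposition}{\bf (Error estimate from a partition)}\label{prop.restart}\\
Let $0=t_0<\dots<t_M=T$. On each $[t_k,t_{k+1})$, let $\tilde z$ be the solution of \eqref{queue} with signal $\Gamma(\cdot/\ep,\cdot)$, input $\lambda$ and initial condition $\tilde z(t_k)=z(t_k)$. If $|\tilde z-z|\le e$ on $[0,T)$, then
$$\sup_{t\le T}\|\rho^\ep(t)-\rho(t)\|_{L^1(\mathcal R)}\le3Me+C\sqrt{eT}.$$
\end{Proposition}

\begin{proof}
The function $\tilde Y=\Lambda-\tilde z$ satisfies $|\tilde Y-Y|\le e$. It has jumps of size at most $e$ at the times $t_k$. Between these times,
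$$\tilde Y'=\Gamma(t/\ep,\tilde d),\qquad\text{where }\tilde d=\lambda^{S(\tilde z)}.$$
We replace it by an admissible function $\hat Y$ which follows it as closely as possible.

\step{Step 1: construction of $\hat Y$.}
Set $\hat Y(0)=0$. For $t\in[t_k,t_{k+1})$, let $\hat Y_j(t)$ be the projection of $\tilde Y_j(t)$ onto the interval
$$[\hat Y_j(t_k),\ \hat Y_j(t_k)+m_j(t-t_k)],$$
and define $\hat Y(t_{k+1})$ by continuity. On each step, $\hat Y_j$ is the median of three functions with slopes in $[0,m_j]$. So $\hat Y_j$ is Lipschitz and $0\le\hat Y'_j\le m_j$. Moreover
$$\min\{\tilde Y_j(t),\ \hat Y_j(t_k)+m_j(t-t_k)\}\le\hat Y_j(t)\le\max\{\tilde Y_j(t),\ \hat Y_j(t_k)\}.$$
Recall that $\Lambda_j$ is nondecreasing and that $0\le Y_j'\le m_j$. By induction on $k$, we obtain $\hat Y_j\le\Lambda_j$ and $|\hat Y_j-Y_j|\le e$. Hence $\hat Y$ is admissible, and Lemma \ref{lem.road}(iii) gives
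\be\label{half1}
\|\rho^{\hat Y}(t)-\rho(t)\|_{L^1(\mathcal R)}\le C\sqrt{eT}\qquad\text{for }t\le T.
\ee

We have $\hat Y_j'=0$ a.e. where $\hat Y_j>\tilde Y_j$, and $\hat Y'_j=m_j$ a.e. where $\hat Y_j<\tilde Y_j$. Therefore $\frac d{dt}|\hat Y-\tilde Y|=-|\hat Y'-\tilde Y'|$ between the times $t_k$. Summing over the steps and taking the jumps into account,
\be\label{resid}
\int_0^T|\hat Y'-\tilde Y'|\,dt\le Me .
\ee

\step{Step 2: $\rho^{\hat Y}$ almost satisfies the junction condition.}
Let $\hat d=\lambda^{S(\Lambda-\hat Y)}$. At a given time, let $B=\{j:\tilde Y_j<\hat Y_j=\Lambda_j\}$. Define $d^*_j=\tilde Y'_j$ for $j\in B$, and $d_j^*=\tilde d_j$ otherwise. By (R3), $\Gamma(t/\ep,d^*)=\tilde Y'$. We claim that, a.e.,
$$|\hat d_j-d^*_j|\le|\hat Y_j'-\tilde Y_j'| .$$
If $j\in B$, then $\hat d_j=\lambda_j=\hat Y_j'$, and equality holds. If $\hat Y_j<\tilde Y_j=\Lambda_j$, then $\hat d_j=m_j=\hat Y'_j$ and $d^*_j=\lambda_j=\tilde Y_j'$, and equality holds again. In the remaining cases, $\hat d_j=\tilde d_j=d^*_j$.

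Since rules are $2$-Lipschitz, the claim implies
$$|\hat Y'-\Gamma(t/\ep,\hat d)|\le3|\hat Y'-\tilde Y'| .$$
By \eqref{traces}, \eqref{kato} and \eqref{resid}, we get $\|\rho^\ep(t)-\rho^{\hat Y}(t)\|_{L^1}\le3Me$ for $t\le T$. Together with \eqref{half1}, this ends the proof.
\end{proof}

\begin{Lemma}{\bf (Approximation of the input)}\label{lem.part}\\
Let $0<e\le T$. There is a partition of $[0,T]$ into at most $C\sqrt{T/e}$ intervals $I$, and there are vectors $\lambda_I\in K$, such that
$$|I|\le\sqrt{eT},\qquad\int_I|\lambda-\lambda_I|\,dt\le Ce .$$
\end{Lemma}

\begin{proof}
Split $[0,T]$ into dyadic intervals $[t,2t]$ with $t>e/2$, and one initial interval of length at most $e$. Any $\lambda_I$ works on the initial interval.

On $[t,2t]$, let $n=\lceil\sqrt{t/e}\rceil$. By Lemma \ref{lem.road}(i), we can cut $[t,2t]$ into at most $Cn$ intervals of length at most $t/n\le\sqrt{eT}$, in the interior of which $\lambda$ oscillates by at most $1/n$. On each of them $\int_I|\lambda-\lambda_I|\le t/n^2\le e$ for a suitable $\lambda_I$. The numbers $n$ have a sum at most $C\sqrt{T/e}$.
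\end{proof}

\subsection{Proof of Theorems \ref{thm.hom} and \ref{thm.rate}}

For a constant input $\mu\in K$, the flow associated with the signal $\Gamma(\cdot/\ep,\cdot)$ is $\ep Z^\mu_{s/\ep,t/\ep}(x/\ep)$. The flow $\bar Z^\mu$ is invariant under this scaling. Set $\mathcal E^\ep_\mu(I)=\ep\,\mathcal E_\mu(I/\ep)$.

Take the partition of Lemma \ref{lem.part}, and let $I'$ be a subinterval of one of its intervals $I$. Restart $\tilde z$ at the left end of $I'$. Using \eqref{flowest}, and Lemma \ref{lem.contr} to replace $\lambda$ by $\lambda_I$ in both problems, we get
\be\label{local}
|\tilde z-z|\le\mathcal E^\ep_{\lambda_I}(I')+Ce\qquad\text{on }I' .
\ee

\begin{proof}[Proof of Theorem \ref{thm.hom}]
By Lemma \ref{lem.contr} and (R2), the map $\mu\mapsto E_\mu([0,T])/T$ is $2$-Lipschitz. Apply Theorem \ref{thm.cell} on a countable dense subset of $K$. We find that almost surely, for every $T$,
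$$\sup_{\mu\in K}\mathcal E_\mu^\ep([0,T])\to0\qquad\text{as }\ep\to0 .$$
Fix $0<e\le T$. As soon as this supremum is at most $e$, inequality \eqref{local} with $I'=I$ and Proposition \ref{prop.restart} bound the error by $C\sqrt{eT}$, for every initial datum. Since $e$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rate}]
The two solutions coincide for $|x|\ge Lt$, so the error is at most $CT$. This settles the case $T\le\ep$, and we now assume $T>\ep$.

\step{Step 1: the periodic case.}
Take $e=\ep$. By Theorem \ref{thm.cell}, $\mathcal E^\ep_{\lambda_I}(I)\le C\ep$. By \eqref{local}, Proposition \ref{prop.restart} applies with $M\le C\sqrt{T/\ep}$ and with $C\ep$ in place of $e$. This gives the bound $C\sqrt{\ep T}$.

\step{Step 2: the independent case.}
Take $e=\ep^{2/3}T^{1/3}$. The intervals $I$ of Lemma \ref{lem.part} then satisfy $\ep|I|\le e^2$. Bisect each $I$ repeatedly, stopping at the subintervals $I'$ for which $\mathcal E^\ep_{\lambda_I}(I')\le e$. This terminates, because $\mathcal E^\ep_{\lambda_I}(I')\le C|I'|$.

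Let $I'$ be a dyadic subinterval of $I$ of length $2^{-l}|I|$. By Theorem \ref{thm.cell} and Markov's inequality,
$$\mathbb P\bigl(\mathcal E^\ep_{\lambda_I}(I')>e\bigr)\le C\,\frac{(\ep|I'|)^2}{e^4}\le C\,4^{-l}.$$
There are $2^l$ such subintervals, so the expected number of bisections in $I$ is at most $C$. We obtain a random partition of $[0,T]$ into $M$ intervals, with $\E M\le C\sqrt{T/e}$. By \eqref{local}, $|\tilde z-z|\le Ce$ for this partition. Applying Proposition \ref{prop.restart} to each realization, we bound the expected error by $C\sqrt{eT}=C\ep^{1/3}T^{2/3}$.
\end{proof}

\section{Optimality of the rates}\label{sec.opt}

By reversion, it is enough to prove Theorem \ref{thm.opt} for a 1:2 junction. Road $0$ is incoming and roads $1,2$ are outgoing. After multiplying densities and fluxes by a constant, we may assume that $\min_jm_j=4$. The light is green for the pair $(0,1)$ on a set of times $I^1$, and for the pair $(0,2)$ on its complement $I^2$. The limiter is always $4$.

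In both examples, $\bar\rho^0$ is the constant fluid state with flux $3$, and $\bar\rho^1\equiv p$ is the constant fluid state with flux $1$. Hence $\lambda_0=3$ and $\lambda_1=m_1$. The error will be measured on road $1$.

\subsection{A formula on the first exit}

Let $\xi$ be the kernel of road $1$ and let $\nu=(f^1)'(p)>0$. For $T\le1$ and $\sigma\in[T/2,3T/4]$, set
$$x=\nu(T-\sigma),\qquad G(s)=\xi(T-s,x)-(T-s)+px\quad(0\le s\le T).$$
Since $x\le\nu T$, the minimum defining $w^0(T,x)$ is reached at $y=0$. Thus, for an admissible $Y$ on road $1$, formula \eqref{laxhopf} reads
\be\label{exit}
w^Y(T,x)=T-px+\min_{0\le s\le T}\{Y(s)-s+G(s)\}.
\ee
The function $G$ is convex and $G(\sigma)=G'(\sigma)=0$. By \eqref{xi2} in the appendix, $G''\le C/T$ everywhere and $G''\ge c/T$ for $|s-\sigma|\le cT$. Hence there are constants $c_2,C_2>0$ such that
\be\label{parab}
c_2\frac{(s-\sigma)^2}{T}\le G(s)\le C_2\frac{(s-\sigma)^2}{T}\qquad\text{for }0\le s\le T .
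\ee

\subsection{The periodic case}

The lights below can store an amount of traffic of order $\ep$ without changing what they send into road $1$. The homogenized junction has no such storage, and it transmits to road $1$ the small oscillations of the supply of road $2$.

Up to replacing $\ep$ by $7\ep$, we may use a signal of period $7$. We take
$$I^1=\bigl([\tfrac32,\tfrac52)\cup[\tfrac72,\tfrac92)\bigr)+7\mathbb Z .$$
Fix a small constant $\theta\in(0,1/7)$ with $\theta\le2c_2$. Let $\Phi\in C^{1,1}([0,1])$ satisfy $\Phi(0)=\Phi'(0)=0$ and $|\Phi''|\le\theta$.

\step{Step 1: a Lipschitz datum such that $\lambda_2=2-\Phi'$ on $[0,1]$.}
Let $r(t)$ be the congested state of road $2$ with flux $2-\Phi'(t)$, extended by a constant for $t\ge1$. If $\theta$ is small, $X(t)=-t(f^2)'(r(t))$ is increasing and bi-Lipschitz, with constants independent of $\Phi$. We set $\bar\rho^2=r\circ X^{-1}$.

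Let $\hat p$ be the maximizer in the kernel $\xi$ of road $2$. The derivative of $y\mapsto\bar w(y)+\xi(t,-y)$ is $\hat p(t,-y)-\bar\rho^2(y)$, and at $y=X(s)$ it has the sign of $s-t$. So the minimum defining $\Lambda_2(t)$ is reached at $X(t)$. Hence $\lambda_2(t)=f^2(r(t))=2-\Phi'(t)$.

\step{Step 2: the homogenized flux.}
Let $|\mu-2|<1/7$ and $\gamma=\bar\Gamma(3,m_1,\mu)$. Suppose that $\gamma_2<\mu$. By (R3), $\gamma=\bar\Gamma(3,m_1,m_2)$. For this input, the queue of road $0$ stays empty, so $\gamma_2=3\cdot\frac57>\mu$, a contradiction. Thus $\gamma_2=\mu$.

Suppose that $\gamma_0<3$. Then $\gamma=\bar\Gamma(m_0,m_1,\mu)$, so $\gamma_1=4\cdot\frac27$ and $\gamma_0=\frac87+\mu>3$, a contradiction again. Therefore $\gamma=(3,3-\mu,\mu)$. In the homogenized problem, the queues of roads $0$ and $2$ stay empty, and
$$Y_1(t)=t+\Phi(t)\qquad\text{for }t\le1 .$$

\step{Step 3: the mesoscopic flux.}
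Assume that $|\Phi|<\ep/2$ on $[0,T]$. We claim that, up to time $T$ and in the variable $t/\ep$, the flux $\gamma_1$ entering road $1$ is $7$-periodic. It equals $4$ on $[\frac32,\frac52)$, $3$ on $[\frac72,\frac92)$, and $0$ on the rest of the period.

To see this, divide time and queues by $\ep$. The function $\Phi$ becomes a function $\phi$ with $|\phi|<1/2$. By conservation at the junction,
$$z_0(t)-z_2(t)=\phi(t)+\int_0^t(1-\gamma_1).$$
On $I^2$, both $z_0$ and $z_2$ decrease when both are positive. So the condition $\min(z_0,z_2)=0$ is preserved on $I^2$. We follow one cycle, starting from $z(0)=0$.
\begin{itemize}
\item At time $\frac32$, we have $z_2=0$ and $z_0=\frac32+\phi\in(1,2)$.
\item On $[\frac32,\frac52]$, we have $z_0'\ge-1$. So $z_0>0$, $\gamma_1=4$ and $z_0(\frac52)\in(0,1)$.
\item On $[\frac52,\frac72]$, we have $z_0-z_2\le-\frac12+\phi<0$, so $z_2>0$. Hence $z_0$ decreases at unit speed until it vanishes, and $z_0(\frac72)=0$.
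\item On $[\frac72,\frac92]$, $z_0$ stays equal to $0$ and $\gamma_1=3$.
\item On $[\frac92,7+\frac32]$, we have $\min(z_0,z_2)=0$. At the final time, $z_0-z_2=\frac32+\phi$.
\end{itemize}
We are back in the first situation, and the claim follows by induction. The mean of $\gamma_1$ is $1$. Thus $Y^\ep_1(t)=t+\ep\psi(t/\ep)$ on $[0,T]$, where $\psi$ is $7$-periodic.

\step{Step 4: the error on road $1$.}
Let $\Phi_\ep(t)=\frac\theta2\ep\sin^2(t/\sqrt\ep)$, so that $|\Phi_\ep''|\le\theta$. Assume that $\Phi=\Phi_\ep$ on $[T/2,T]$, that $|\Phi|<\ep/2$ on $[0,T]$, and that $\ep/T^2$ is small. Let $\sigma\in[T/2,3T/4]$ be a critical point of $\Phi$.

Since $\theta\le2c_2$ and $T\le1$, \eqref{parab} shows that $\Phi+G$ reaches its minimum at $\sigma$. On the other hand, $\psi(\cdot/\ep)$ has a minimum point within $7\ep$ of $\sigma$. By \eqref{exit} and \eqref{parab},
$$w^{Y_1}(T,x)-w^{Y_1^\ep}(T,x)=\Phi(\sigma)-\ep\min\psi+O(\ep^2/T).$$
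There are at least $cT/\sqrt\ep$ such points $\sigma$, and $\Phi(\sigma)$ alternates between $0$ and $\theta\ep/2$. The total variation in $x$ of the left side is the $L^1$ distance between the densities. Therefore
\be\label{lower}
\|\rho^{\ep,1}(T)-\rho^1(T)\|_{L^1}\ge c\,T\sqrt\ep .
\ee

\step{Step 5: conclusion.}
Taking $T=1$ and $\Phi=\Phi_\ep$ proves the first assertion of Theorem \ref{thm.opt}(i).

For the second one, let $T_k=2^{-k}$ and $\sqrt{\ep_k}=T_k/(2\pi n_k)$ for $k\ge0$. We choose the increasing integers $n_k$ so large that Step 4 applies and that $k\,\omega(7\ep_k)\le T_k\sqrt{\ep_k}$. Set $\Phi=\Phi_{\ep_k}$ on $[T_k/2,T_k]$. Both $\Phi$ and $\Phi'$ vanish at the ends of these intervals, so $\Phi\in C^{1,1}$ and $|\Phi''|\le\theta$. Moreover $|\Phi|<\ep_k/2$ on $[0,T_k]$. Hence \eqref{lower} holds with $(\ep,T)=(\ep_k,T_k)$ for every $k$, and the assertion follows. \qed

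\subsection{The independent case}

Each interval $[k,k+1)$ is now put in $I^1$ with probability $1/3$, independently of the others. We take for $\bar\rho^2$ a constant fluid state, so that $\lambda=(3,m_1,m_2)$. The queue of road $0$ stays empty, and the flux entering road $1$ is $3\cdot{\bf 1}_{I^1}(t/\ep)$. Hence $\bar\Gamma(\lambda)=(3,1,2)$ and $\rho^1\equiv p$. Moreover, $W(s)=Y^\ep_1(s)-s$ is a linearly interpolated random walk, with time step $\ep$ and centered increments of variance $2\ep^2$.

Let $T=1$, $\sigma\in[1/2,3/4]$, $x=\nu(1-\sigma)$ and $h=\ep^{1/3}$. By Donsker's theorem, the process $h^{-2}(W(\sigma+h\,\cdot)-W(\sigma))$ converges in law on $[-1,2]$ to a Brownian motion of variance $2$. So the probability of the event
$$W(\sigma+2h)+4C_2h^2<\min_{|s-\sigma|\le h}W(s)$$
tends to a positive constant which does not depend on $\sigma$. On this event, \eqref{parab} shows that every minimizer $\hat s$ in \eqref{exit} satisfies $|\hat s-\sigma|>h$.

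If $w^{Y_1^\ep}(1,\cdot)$ is differentiable at $x$, then $\rho^{\ep,1}(1,x)=\hat p(1-\hat s,x)$, where $\hat p$ is the maximizer in $\xi$. The map $\tau\mapsto\hat p(\tau,x)$ is nondecreasing. It equals $p$ at $\tau=1-\sigma$, and its derivative is at least $c$ near this point. On the above event we thus have $|\rho^{\ep,1}(1,x)-p|\ge ch$. Integrating over $x\in[\nu/4,\nu/2]$, and using Fubini's theorem and Fatou's lemma, we obtain
$$\liminf_{\ep\to0}\ \ep^{-1/3}\,\E\|\rho^{\ep,1}(1)-\rho^1(1)\|_{L^1}>0 .$$
This proves Theorem \ref{thm.opt}(ii). \qed

\appendix
\section{Appendix: the Lax--Hopf formula on a half-line}

We prove Lemma \ref{lem.road}. For $t>0$, the maximizer $\hat p(t,x)$ in the definition of $\xi$ is $(f')^{-1}(x/t)$ if $f'(c)<x/t<f'(a)$. It is $a$ if $x/t\ge f'(a)$, and $c$ if $x/t\le f'(c)$. The function $\xi$ is convex, with $\partial_t\xi=f(\hat p)$ and $\partial_x\xi=-\hat p$. In the cone $f'(c)<x/t<f'(a)$,
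\be\label{xi2}
\partial_{xx}\xi=\frac1{t|f''(\hat p)|}\le\min\Bigl(\frac1{\delta t},\frac L{\delta|x|}\Bigr),\qquad\partial_{tt}\xi=\frac{x^2}{t^2}\,\partial_{xx}\xi .
\ee
Outside this cone, the second derivatives vanish. In particular, $\xi(t,x)=-ax$ for $x\ge Lt$. Note also that $\xi(t,0)=mt$.

\step{Step 1: proof of (i).}
Since $\bar\rho\le c$, we have $\Lambda(0)=0$. The function $\Lambda$ is a minimum of functions of $t$ with slopes in $[0,m]$ and second derivatives at most $L^2/(\delta t)$. So $\Lambda'\in[0,m]$ and $\Lambda''\le L^2/(\delta t)$ in the sense of distributions. These two bounds control the variation of $\Lambda'$ on $[t,2t]$.

\step{Step 2: $\rho^Y$ is an entropy solution.}
Extend $\xi(t,x)$ by $-ax$ for $t<0<x$. Since $Y$ is nondecreasing, the minimum in \eqref{laxhopf} may then be taken over all $s\ge0$. So, on $\{t>0,\ x>0\}$, $w^Y$ is the minimum of a family of classical solutions of $\partial_tw=f(-\partial_xw)$ which is locally bounded in $C^{1,1}$, up to additive constants.

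Therefore $w^Y$ is locally semiconcave and solves this equation a.e. It follows that $\rho^Y$ is a weak solution with values in $[a,c]$, and that $\partial_x\rho^Y$ is locally bounded from below. This is Oleinik's condition, so $\rho^Y$ is an entropy solution \cite{Da05}.

For $x\ge Lt$, we have $Y(s)+\xi(t-s,x)\ge-ax\ge w^0(t,x)$. In this region $w^Y=w^0$, which is the usual Lax--Oleinik formula. This gives the initial condition.

\step{Step 3: the trace.}
Since $Y'\le m$ and $Y\le\Lambda$, we have $w^Y(t,0)=Y(t)$. Letting $x\to0$ in
$$w^Y(t_2,x)-w^Y(t_1,x)=\int_{t_1}^{t_2}f(\rho^Y(t,x))\,dt$$
gives $f(p(t))=Y'(t)$ a.e.

If $Y(t_0)<\Lambda(t_0)$, only the second term of \eqref{laxhopf} is active near $(t_0,0)$. There $\rho^Y(t,x)=\hat p(t-s,x)\le b$ for some $s$, so the trace is emitting.

Suppose that $Y(t)=\Lambda(t)$, and let $y\ge0$ be optimal for $\Lambda(t)$. Since $\hat p(t,-y)\ge b$, \eqref{xi2} gives
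$$w^Y(t,x)\le\bar w(y)+\xi(t,x-y)\le w^Y(t,0)-bx+\frac{x^2}{2\delta t}.$$
So the mean of $\rho^Y(t,\cdot)$ on $(0,x)$ is at least $b-x/(2\delta t)$. As $x\to0$, these means converge to $p(\cdot)$ in $L^1_{loc}(dt)$. Hence $p\ge b$ a.e. on $\{Y=\Lambda\}$, which completes the proof of (ii).

\step{Step 4: proof of (iii).}
Let $\varphi=w^Y(t,\cdot)-w^{\hat Y}(t,\cdot)$. Then $|\varphi|\le e$, and $\varphi=0$ for $x\ge Lt$. By \eqref{xi2}, both densities satisfy $\partial_x\rho\ge-L/(\delta x)$ on $(0,Lt)$. So $\varphi'$ has total variation at most $C$ on each interval $[x,2x]\subset(0,Lt]$.

On any interval $H$ we have $\int_H|\varphi'|\le2e+|H|\,{\rm osc}_H\,\varphi'$. For $x\ge e/2$, cut $[x,2x]$ into $n=\lceil\sqrt{x/e}\rceil$ equal parts. This gives
$$\int_x^{2x}|\varphi'|\le2en+Cx/n\le C\sqrt{ex}.$$
We sum over the dyadic subintervals of $(0,Lt]$ with $x\ge e/2$. The remaining interval has length at most $\min(e,Lt)\le C\sqrt{et}$, and $\varphi'$ is bounded. This proves (iii). \qed

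\end{document}
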